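\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\UR}{{\mathcal{UR}}}
\newcommand{\SL}{{\mathrm{SL}(2,\R)}}
\newcommand{\Id}{{\mathrm{Id}}}
\newcommand{\wa}{{\mathsf a}}
\newcommand{\ws}{{\mathsf s}}
\newcommand{\wt}{{\mathsf t}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{quest}{Question}

\numberwithin{equation}{section}

\begin{document}

\title[A Half-Line and a Cantor Set]{An Elementary Construction of Schr\"odinger Operators With a Half-Line and a Cantor Set in the Spectrum}
\author{Claude}
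\date{Autonomous unpublished manuscript}


\begin{abstract}
Damanik, Fillman, and Gorodetski showed that in every dimension $d \ge 2$ there is a bounded uniformly recurrent potential for which the spectrum of the Schr\"odinger operator begins with a Cantor set and ends with a half-line. We give a short, self-contained proof of this theorem. Our potential is separable, and its one-dimensional factor is built inductively from copies of a single well so that its spectrum is very thin near the bottom and contains an interval higher up. Two identities for $2 \times 2$ matrices take the place of hyperbolic dynamics and thickness estimates. The potential may be chosen smooth, and the Cantor set has Hausdorff dimension zero.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the shape of the spectrum $\sigma(H_V)$ of a Schr\"odinger operator
$$
H_V = -\Delta + V \quad \text{in } L^2(\R^d)
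$$
with a bounded real potential $V$.

For $V \equiv 0$ the spectrum is $[0,\infty)$. A periodic potential may open gaps, but when $d \ge 2$ it is expected to open only finitely many. This is the Bethe--Sommerfeld conjecture, proved for smooth potentials in all such dimensions by Parnovski \cite{P}. A half-line is also present for generic potentials in a class of quasi-periodic ones \cite{KPS}. At the other extreme, there are limit-periodic potentials in every dimension whose spectrum is nowhere dense \cite{DFG19}.

Parnovski asked whether a single operator can display a Cantor structure at low energies and a half-line at high energies. Damanik, Fillman, and Gorodetski \cite{DFG21} showed that it can, with a potential from the following class.

\begin{definition}\label{d.ur}
Call $V : \R^d \to \R$ uniformly recurrent if to each $r > 0$ there corresponds $R > 0$ with the following property: for all $y, z \in \R^d$, some $z'$ with $0 < |z - z'| < R$ satisfies $V(x-y) = V(x-z')$ whenever $|x| < r$. We write $\UR_d$ for the class of bounded (measurable) functions of this kind.
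\end{definition}

Our aim is to give an elementary proof of their result.

\begin{theorem}[{\cite{DFG21}}]\label{t.main}
Let $d \ge 2$. There exist $V \in \UR_d$ and $E_0 < E_1$ such that $\sigma(H_V) \cap (-\infty,E_0]$ is nonempty, perfect, and nowhere dense, while $[E_1,\infty) \subseteq \sigma(H_V)$.
\end{theorem}

\begin{remark}\label{r.main}
(a) The proof gives a little more. One may take $V \in C^\infty(\R^d)$, and the set $\sigma(H_V) \cap (-\infty,E_0]$ has lower box-counting dimension zero, hence Hausdorff dimension zero. The examples in \cite{DFG21} are piecewise constant.
\\[2mm]
(b) The examples in \cite{DFG21} are given by a closed formula in terms of the Fibonacci sequence. Ours are defined recursively, and our proof says nothing about the Fibonacci model itself.
\end{remark}

As in \cite{DFG19, DFG21}, we use a separable potential
\begin{equation}\label{e.sep}
V(x_1,\ldots,x_d) = W(x_1) + \cdots + W(x_d).
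\end{equation}
The set $\Sigma = \sigma(H_W)$ is closed and bounded below, so its $d$-fold sum is closed, and \cite[Theorem~VIII.33]{RS1} gives
\begin{equation}\label{e.sum}
\sigma(H_V) = \Sigma + \cdots + \Sigma \quad (d \text{ terms}).
\end{equation}

In the Fibonacci model $\Sigma$ has measure zero, and the half-line has to be produced by adding Cantor sets. For this, \cite{DFG21} combines the Newhouse gap lemma with distortion estimates for the trace map near its singularities, extending the analysis in \cite{DG}. The low energies require dimension estimates that also come from the hyperbolicity of the trace map. See \cite{FTY} for earlier results on mixed spectra in this model, and \cite{DEFGM} for recent work on its large-coupling regime.

We arrange instead that $\Sigma$ itself contains an interval, of length equal to the oscillation of $W$. No gap of $\Sigma$ is longer than that, so the half-line is immediate. It remains to keep this interval in the spectrum while making the bottom of the spectrum thin. We do so by inserting long blocks that damp solutions exponentially at low energies but have bounded transfer matrices at a given high energy. Each block is used twice, with a spacing at which the two reflections cancel.

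Several of the ingredients come from earlier work. The closest is the construction by Avila, Damanik, and Zhang \cite[Section~3]{ADZ} of a minimal aperiodic subshift with spectrum of positive measure. From it we take the inductive scheme, in which each new word starts with a list of the old ones, and the idea of restoring ellipticity by a suitable rotation. Their induction gives up a small set of energies at each step; two incommensurate spacings and the cancellation just described allow us to give up none. That cancellation is the classical resonant transmission through two identical barriers (the Fabry--P\'erot effect). Thinning a spectrum by concatenating high powers of words, one of which is hyperbolic at each energy, is an idea of Avila \cite{A}; see \cite{DFL, FGH} for continuum and word versions. The passage from thin one-dimensional spectra to thin sums is from \cite{DFG19}, and our use of the Cayley--Hamilton theorem on repeated blocks is in the spirit of Gordon \cite{G}. No result from these papers is needed below. Apart from \eqref{e.sum}, we use only Weyl's criterion, the min-max principle, and basic Floquet theory.

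Section~\ref{s.abs} reduces Theorem~\ref{t.main} to two properties of $\Sigma$. Section~\ref{s.back} sets up the words, states the two halves of the inductive step, and deduces the theorem from them. These two statements are proved in Sections~\ref{s.hi} and~\ref{s.lo}, and Section~\ref{s.q} lists some questions.

\section{Abstract Coexistence Criterion}\label{s.abs}

We first record two standard consequences of Weyl's criterion.

\begin{lemma}\label{l.weyl}
Let $W : \R \to \R$ be bounded and let $E \in \sigma(H_W)$.
\begin{enumerate}
\item[(a)] For each $\varepsilon > 0$ there is a bounded interval $J$ such that $\dist(E,\sigma(H_{W'})) < \varepsilon$ for every bounded $W'$ having a translate that agrees with $W$ on $J$.
\item[(b)] If $W \in \UR_1$, then $E$ is not an isolated point of $\sigma(H_W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $C_c^\infty(\R)$ is a core for $H_W$, it contains a unit vector $\varphi$ such that $\|(H_W - E)\varphi\| < \varepsilon$. Any $J$ containing the support of $\varphi$ works in (a). If $W \in \UR_1$, then $\varphi$ can be translated arbitrarily far away without changing this norm. Letting $\varepsilon \to 0$, we obtain a Weyl sequence with disjoint supports, so $E$ lies in the essential spectrum. Eigenvalues of $H_W$ have multiplicity at most two, and (b) follows.
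\end{proof}

\begin{lemma}[Abstract Coexistence Conditions]\label{l.abs}
Suppose that $W \in \UR_1$ takes values in $[-\Lambda,0]$ and that $\Sigma = \sigma(H_W)$ satisfies the following conditions:
\begin{enumerate}
\item $[1,1+\Lambda] \subseteq \Sigma$.
\item There is $E_* > \min \Sigma$ such that, for every $n \in \N$, the set $\Sigma \cap (-\infty,E_*)$ is covered by $\nu_n$ intervals of length $\delta_n$, where $\nu_n^n \delta_n \le 1/n$.
\end{enumerate}
Then, for every $d \ge 2$, the potential \eqref{e.sep} has all the properties in Theorem~\ref{t.main}.
\end{lemma}

\begin{proof}
Applying Definition~\ref{d.ur} in each coordinate shows that $V \in \UR_d$, with $R$ replaced by $\sqrt{d}\,R$.

Let $E \ge 1$. Since $E - 1 \in \sigma(H_0)$ and $\|W + \Lambda/2\|_\infty \le \Lambda/2$, there is a point $\lambda \in \Sigma \cap [E-1-\Lambda,E-1]$. By (1), $E - \lambda \in \Sigma$. Hence $\Sigma + \Sigma \supseteq [1,\infty)$. As $1 \in \Sigma$, \eqref{e.sum} gives $\sigma(H_V) \supseteq [E_1,\infty)$ with $E_1 = d-1$.

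Put $\lambda_0 = \min \Sigma$ and $\eta = E_* - \lambda_0$, so that $\min \sigma(H_V) = d\lambda_0$. If $d$ elements of $\Sigma$ add up to less than $d\lambda_0 + \eta$, then each of them is less than $E_*$. By (2), the set $\sigma(H_V) \cap (-\infty,d\lambda_0+\eta)$ is therefore covered by $\nu_n^d$ intervals of length $d\delta_n$. For $n \ge d$ their total length is at most $d/n$, so this set has measure zero. (The same covers show that its lower box-counting dimension is zero.)

Choose $E_0 \in (d\lambda_0,d\lambda_0+\eta) \setminus \sigma(H_V)$; necessarily $E_0 < E_1$. Then $\sigma(H_V) \cap (-\infty,E_0]$ is compact, nonempty, and nowhere dense. By Lemma~\ref{l.weyl}(b) and \eqref{e.sum}, $\sigma(H_V)$ has no isolated points. Since $E_0 \notin \sigma(H_V)$, its part below $E_0$ has none either.
\end{proof}

\section{Background and Construction}\label{s.back}

From now on we fix $\Lambda = 20$ and $I = [1,21]$.

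\subsection{Words and Transfer Matrices}

A \emph{word} is a piecewise continuous function $w : [0,|w|) \to [-20,0]$, where $0 < |w| < \infty$. We write $vw$ for $v$ followed by $w$, $w^n$ for $n$ consecutive copies of $w$, and $w^\Z$ for the periodic extension of $w$ to $\R$. A word \emph{occurs} in another word, or in a potential, if it is a restriction of a translate of the latter. We set $\sigma(w) = \sigma(H_{w^\Z})$.

For real $E \ne 0$, always write $k = \sqrt{|E|}$. The transfer matrix $M_E(w) \in \SL$ carries the column vector $(\psi,\psi'/k)$ from $0$ to $|w|$ along solutions of $-\psi'' + w\psi = E\psi$. It is continuous in $E$, and $M_E(vw) = M_E(w)M_E(v)$. If $w$ is the zero word of length $\ell$, then
\begin{equation}\label{e.free}
M_E(w) = R_{k\ell} \quad (E > 0), \qquad \tr M_E(w) = 2\cosh k\ell \quad (E < 0),
\end{equation}
where $R_\theta = \left(\begin{smallmatrix} \cos\theta & \sin\theta \\ -\sin\theta & \cos\theta \end{smallmatrix}\right)$. A matrix $A \in \SL$ is \emph{elliptic} if $|\tr A| < 2$; such a matrix is conjugate to a rotation.

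We use the following form of Floquet theory \cite[Section~XIII.16]{RS4}: $E \in \sigma(w)$ if and only if $|\tr M_E(w)| \le 2$, and in that case $-\psi'' + w^\Z\psi = E\psi$ has a nonzero complex solution whose modulus is periodic.

\subsection{The Inductive Step}

Let $\ws$ and $\wt$ be the zero words of lengths $1$ and $\sqrt2$. By a \emph{spacer} we mean $\ws$, $\wt$, or the empty word. For a finite set $\U$ of words, let
$$
\langle \U \rangle = \{ u_1 g_1 u_2 \cdots g_{j-1} u_j : j \ge 1,\ u_i \in \U,\ g_i \text{ spacers} \}.
$$
This set is closed under concatenation, and $\V \subseteq \langle \U \rangle$ implies $\langle \V \rangle \subseteq \langle \U \rangle$.

\begin{definition}\label{d.adm}
A word $u$ is transparent at $E \in I$ if $M_E(u)$, $M_E(u\ws)$, and $M_E(uu\ws)$ are all elliptic. A finite set of words is admissible if, for each $E \in I$, one of its elements is transparent at $E$.
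\end{definition}

The blocks mentioned in the introduction are
$$
b_N(u) = (u\ws)^{2N} (uu\ws)^{2N} u^{2N}, \quad N \in \N.
$$
Note that $b_N(u) \in \langle \U \rangle$ if $u \in \U$. The inductive step consists of the next two theorems. It is essential in the first that $\mathcal P$ does not depend on $N$.

\begin{theorem}\label{t.hi}
Let $\U$ be admissible and let $m \in \langle \U \rangle$. There is a finite set $\mathcal P \subseteq \langle \U \rangle$ such that
\begin{equation}\label{e.next}
\U(N) = \{ m\, b_N(u)\, p\; m\, b_N(u)\, q : u \in \U,\ p,q \in \mathcal P \}
\end{equation}
is admissible for every $N \in \N$.
\end{theorem}

\begin{theorem}\label{t.lo}
For each $c \ge 1$ there is $C$ such that the following holds for all $N \ge C$. Let $\V$ be a set of at most $c$ words, each of which has length at most $cN$ and contains an occurrence of $b_N(u)$ for some word $u$. Then
$$
(-\infty,-9] \cap \bigcup_{w \in \langle \V \rangle} \sigma(w)
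$$
is covered by at most $CN$ closed intervals of length $C\sqrt N\, 2^{-N}$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{t.main}]
We construct a potential $W$ to which Lemma~\ref{l.abs} applies with $\Lambda = 20$ and $E_* = -9$.
\medskip

\noindent\textbf{The first set of words.} Fix a word $\wa$ of length $3$ that equals $-20$ on $[1,2]$; this is the well. By \eqref{e.free}, the zero word of length $\ell$ is transparent at $E \in I$ if none of $k\ell$, $k\ell+k$, $2k\ell+k$ lies in $\pi\Z$. Such an $\ell$ exists for each $E$, and transparency is an open condition in $E$. By compactness, finitely many zero words form an admissible set. Let $\U_1$ consist of these words and $\wa$.
\medskip

\noindent\textbf{Induction.} Suppose $\U_n$ is admissible. Take a finite $1/n$-dense subset of $I$. Each of its points lies in $\sigma(u)$ for some $u \in \U_n$. Applying Lemma~\ref{l.weyl}(a) to the potentials $u^\Z$ at these points, we find an integer $r_n \ge 3$ such that every bounded potential $W'$ satisfies
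\begin{equation}\label{e.dense}
u^{r_n} \text{ occurs in } W' \text{ for all } u \in \U_n \quad \Longrightarrow \quad \sup_{E \in I} \dist(E,\sigma(H_{W'})) \le 2/n.
\end{equation}
Let $m_n \in \langle \U_n \rangle$ be the concatenation, in any order, of all the words $u^{r_n}$ and $ugv$, where $u,v \in \U_n$ and $g$ is a spacer.

Apply Theorem~\ref{t.hi} to $\U_n$ and $m_n$. The sets \eqref{e.next} satisfy the hypotheses of Theorem~\ref{t.lo} with a constant $c$ independent of $N$, and $(CN)^n \cdot C\sqrt N\,2^{-N} \to 0$ as $N \to \infty$. So for a sufficiently large $N$, the set $\U_{n+1} := \U_n(N)$ has these properties:
\begin{enumerate}
\item[(i)] $\U_{n+1} \subseteq \langle \U_n \rangle$ is admissible, and each of its words begins with $m_n$.
\item[(ii)] There is a union $K_n$ of $\nu_n$ closed intervals of length $\delta_n$, with $\nu_n^n\delta_n \le 1/n$, such that $\sigma(w) \cap (-\infty,-9] \subseteq K_n$ for all $w \in \langle \U_{n+1} \rangle$.
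\end{enumerate}
\medskip

\noindent\textbf{The potential.} Pick $w_n \in \U_n$ for each $n$. By (i), $w_n^3$ occurs in $w_{n+1}$. Place $w_1$ on the real line. Once $w_n$ has been placed, place $w_{n+1}$ so that the middle third of an occurrence of $w_n^3$ coincides with it. The intervals occupied by these words exhaust $\R$, so we obtain a function $W : \R \to [-20,0]$. Every $m_n$ occurs in $W$. Every bounded piece of $W$ occurs in $w_j$ for all large $j$, and $w_j \in \langle \U_n \rangle$ for $j \ge n$.

Note that $W$ is a concatenation of copies of $\wa$ and zero words. It is therefore smooth if $\wa$ is chosen smooth and vanishing near its endpoints.
\medskip

\noindent\textbf{Uniform recurrence.} By (i), the minimal length of a word in $\U_n$ at least triples at each step. Given $r > 0$, choose $n$ so that it exceeds $2r$. A piece of $W$ of length $2r$ occurs in an element of $\langle \U_n \rangle$ and is shorter than every word of $\U_n$, so it occurs in some $ugv$ with $u,v \in \U_n$ and $g$ a spacer. It thus occurs in $m_n$, and hence in every word of $\U_{n+1}$.

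On the other hand, with $R = 2 + 2\max_{u \in \U_{n+1}} |u|$, every piece of $W$ of length $R$ contains a complete word of $\U_{n+1}$. So, for any $y,z \in \R$, the piece of $W$ on $(-y-r,-y+r)$ reappears on a subinterval $(-z'-r,-z'+r)$ of $(-z,-z+R)$. Thus $W \in \UR_1$.
\medskip

\noindent\textbf{The spectrum.} Let $\Sigma = \sigma(H_W)$. Since every $m_n$ occurs in $W$, \eqref{e.dense} gives $I \subseteq \Sigma$, which is condition (1) of Lemma~\ref{l.abs}.

Since $\wa$ occurs in $W$, we have $W = -20$ on an interval of length one. Testing the quadratic form on the Dirichlet ground state of that interval gives $\min \Sigma \le \pi^2 - 20 < -9$. Finally, let $E \in \Sigma$ with $E < -9$. By Lemma~\ref{l.weyl}(a), $\dist(E,\sigma(w_j)) \to 0$ as $j \to \infty$. For each $n$, we have $w_j \in \langle \U_{n+1} \rangle$ when $j > n$, and $K_n$ is closed, so (ii) gives $E \in K_n$. This is condition (2).
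\end{proof}

\section{The High-Energy Regime}\label{s.hi}

In this section we prove Theorem~\ref{t.hi}. The first lemma says that an admissible set can imitate a free stretch of any length.

\begin{lemma}\label{l.rot}
Let $\U$ be admissible and $E \in I$. Then the closure $G$ of the set $\{M_E(w) : w \in \langle \U \rangle\}$ in $\SL$ contains every rotation.
\end{lemma}

\begin{proof}
The set $G$ is closed under products. Choose $u \in \U$ with $U = M_E(u)$ elliptic. Since $U$ is conjugate to a rotation, $U^{-1}$ is a limit of positive powers of $U$, so $U^{-1} \in G$. Hence $G$ contains
$$
U^{-1} M_E(u\ws u) U^{-1} = R_k \quad \text{and} \quad U^{-1} M_E(u\wt u) U^{-1} = R_{\sqrt2 k}.
$$
At least one of $k/\pi$ and $\sqrt2 k/\pi$ is irrational, and the positive powers of the corresponding rotation are dense among all rotations.
\end{proof}

The second lemma is the cancellation between two identical barriers.

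\begin{lemma}\label{l.fp}
For every $X \in \SL$ there is $\theta$ such that $X R_\theta X$ is a rotation.
\end{lemma}

\begin{proof}
By the singular value decomposition, $X = R_\alpha D R_\beta$ with $D = \mathrm{diag}(\rho,\rho^{-1})$. Since $D R_{\pi/2} D = R_{\pi/2}$, we have
\[
X R_{\pi/2-\alpha-\beta} X = R_{\pi/2+\alpha+\beta}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.hi}]
We first claim that there is $B$ such that for every $E \in I$, some $u \in \U$ satisfies
\begin{equation}\label{e.bound}
\|M_E(m\, b_N(u))\| \le B \quad \text{for all } N \in \N.
\end{equation}
Indeed, the continuous function
$$
E \mapsto \min_{u \in \U}\ \max_{v \in \{u,\, u\ws,\, uu\ws\}} |\tr M_E(v)|
$$
is less than $2$ on $I$, so it is at most some $\tau < 2$ there. If $A \in \SL$ has trace $2\cos\theta \in [-\tau,\tau]$, then the Cayley--Hamilton theorem gives
$$
A^j = \frac{\sin j\theta}{\sin\theta} A - \frac{\sin (j-1)\theta}{\sin\theta} \Id, \qquad \text{so} \qquad \|A^j\| \le \frac{2\|A\|}{\sqrt{1-\tau^2/4}}.
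$$
Applying this to the three powers in $b_N(u)$, for a minimizing $u$, proves the claim.

Next consider the relatively open set
$$
\mathcal O = \{ (E,Y) \in I \times \SL : Y,\ R_k Y,\ R_k Y^2 \text{ are elliptic} \}.
$$
A word $w$ is transparent at $E$ precisely when $(E,M_E(w)) \in \mathcal O$. For each $E \in I$, we have $(E,R_\phi) \in \mathcal O$ for all but finitely many $\phi$ modulo $2\pi$.

Fix $(E,X) \in I \times \SL$. By Lemma~\ref{l.fp}, there are rotations $P$ and $Q$ with $(E,QXPX) \in \mathcal O$. By Lemma~\ref{l.rot} and the openness of $\mathcal O$, there are then $p,q \in \langle \U \rangle$ with
\begin{equation}\label{e.correct}
\big( E,\ M_E(q)\, X\, M_E(p)\, X \big) \in \mathcal O.
\end{equation}
For fixed $p$ and $q$, this is an open condition on $(E,X)$. By compactness, there is a finite set $\mathcal P \subseteq \langle \U \rangle$ such that \eqref{e.correct} can be achieved with $p,q \in \mathcal P$ whenever $E \in I$ and $\|X\| \le B$.

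Now let $N \in \N$ and $E \in I$. Choose $u$ as in \eqref{e.bound}, put $X = M_E(m\,b_N(u))$, and choose $p,q \in \mathcal P$ satisfying \eqref{e.correct}. The matrix in \eqref{e.correct} is the transfer matrix of $m\,b_N(u)\,p\,m\,b_N(u)\,q$, so this element of $\U(N)$ is transparent at $E$.
\end{proof}

\section{The Low-Energy Regime}\label{s.lo}

In this section we prove Theorem~\ref{t.lo}. Call the midpoints of the three factors $(u\ws)^{2N}$, $(uu\ws)^{2N}$, and $u^{2N}$ the \emph{centers} of $b_N(u)$. At low energies, a bounded solution nearly vanishes at one of them, whatever the word $u$ may be.

\begin{lemma}\label{l.center}
Let $u$ be a word and let $E \le -9$. If $\psi$ solves $-\psi'' + b_N(u)\psi = E\psi$ and $|\psi| \le 1$, then $|\psi(y)| \le 2^{1-N}$ at one of the three centers $y$.
\end{lemma}

\begin{proof}
Put $U = M_E(u)$ and $S = M_E(\ws)$. Multiplying $U^2 + \Id = (\tr U)U$ by $S$ and taking traces, we get
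$$
\tr U \cdot \tr(SU) - \tr(SU^2) = \tr S = 2\cosh k \ge 2\cosh 3 > 12.
$$
The three traces on the left cannot all lie in $[-3,3]$. So $A = M_E(v)$ satisfies $|\tr A| > 3$ for some $v \in \{u, u\ws, uu\ws\}$. The eigenvalues of $A$ are then real and of the same sign, and one exceeds $2$ in modulus. Hence $|\tr A^N| \ge 2^N$.

Let $y$ be the midpoint of the factor $v^{2N}$. Applying $A^N + A^{-N} = (\tr A^N)\Id$ to the vector $(\psi(y),\psi'(y)/k)$ and reading off the first component gives
$$
\psi(y + N|v|) + \psi(y - N|v|) = (\tr A^N)\,\psi(y).
$$
The left-hand side has modulus at most $2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.lo}]
In each word of $\V$, fix one occurrence of a block $b_N(u)$ and mark its three centers. For $v,v' \in \V$ and a spacer $g$, consider the Schr\"odinger operator with potential $vgv'$ on an interval $J$ running from a marked point of $v$ to a marked point of $v'$, with Dirichlet boundary conditions. There are at most $27c^2$ such operators, and $|J| \le 2cN + \sqrt2 \le 4cN$. By the min-max principle, the $j$-th eigenvalue of each is at least $\pi^2 j^2 |J|^{-2} - 20$, so each has at most $2|J| \le 8cN$ negative eigenvalues. Let $F$ be the set of all these negative eigenvalues. It has at most $216c^3N$ elements, and so it suffices to prove, for $N$ large in terms of $c$, that
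\begin{equation}\label{e.near}
\dist(E,F) \le 400\sqrt{cN}\,2^{-N} \quad \text{whenever } w \in \langle \V \rangle,\ E \in \sigma(w),\ E \le -9.
\end{equation}

Fix such $w$ and $E$. Since $E \ge -20$, we have $|w^\Z - E| \le 20$. Take a nonzero solution with periodic modulus, divide it by its value at a point $x_0$ where the modulus is maximal, and take the real part. This gives a real solution $\psi$ of $-\psi'' + w^\Z\psi = E\psi$ with $|\psi| \le 1 = \psi(x_0)$. Then $\psi'(x_0) = 0$ and $|\psi''| \le 20$, so
\begin{equation}\label{e.big}
\psi(x) \ge 1 - 10(x-x_0)^2 \ge \tfrac35 \quad \text{for } |x - x_0| \le \tfrac15.
\end{equation}

The potential $w^\Z$ is a two-sided concatenation of words from $\V$ separated by spacers. By Lemma~\ref{l.center}, we can select in each of these words a marked point at which $|\psi| \le 2^{1-N}$. Let $J$ be the interval between two consecutive selected points that contains $x_0$, and let $H_J$ be the Dirichlet operator on $J$ with potential $w^\Z$. Up to translation, it is one of the operators above.

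Let $h$ be the affine function that agrees with $\psi$ at the endpoints of $J$. Then $|h| \le 2^{1-N}$ on $J$, the function $\varphi = \psi - h$ lies in the domain of $H_J$, and
$$
\|(H_J - E)\varphi\| = \|(w^\Z - E)h\|_{L^2(J)} \le 20 \cdot 2^{1-N}\sqrt{4cN} = 80\sqrt{cN}\,2^{-N}.
$$
For $N \ge 3$ we have $2^{1-N} \le \frac14$. By \eqref{e.big}, the endpoints of $J$ then lie outside $[x_0 - \frac15, x_0 + \frac15]$, and $\varphi \ge \frac35 - \frac14 = \frac7{20}$ on that interval. Thus $\|\varphi\| \ge \frac7{20}\sqrt{2/5} > \frac15$, and $H_J$ has an eigenvalue within $400\sqrt{cN}\,2^{-N}$ of $E$. For large $N$ this distance is less than $9$, so the eigenvalue is negative and belongs to $F$. This proves \eqref{e.near}.
\end{proof}

\section{Discussion and Questions}\label{s.q}

The operator $H_W$ already has both a Cantor set and an interval in its spectrum. The assumption $d \ge 2$ served only to turn that interval into a half-line.

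\begin{quest}
Does Theorem~\ref{t.main} hold for $d = 1$?
\end{quest}

The compactness of $I$ is used to make $\mathcal P$ finite and independent of $N$, and this is what keeps the number of intervals in Theorem~\ref{t.lo} linear in $N$. To treat an unbounded $I$ in the same way, one would need a quantitative form of Theorem~\ref{t.hi}.

\medskip

The following question was posed in \cite{DFG21} and is not settled here.

\begin{quest}
Is there an almost periodic potential whose spectrum has the structure described in Theorem~\ref{t.main}?
\end{quest}

The proof of Lemma~\ref{l.abs} uses uniform recurrence on the spectral side only to exclude isolated points, and almost periodicity excludes them as well. It would therefore be enough to find an almost periodic $W$ satisfying conditions (1) and (2) of that lemma. Our induction does not produce one, because its steps rearrange wells of a fixed depth and are not small in the uniform norm.

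\end{document}
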